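# Casimir force for spherical boundaries at all temperatures: a Brownian excursion approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalized Casimir force of a massless scalar field with Dirichlet conditions on a sphere is shown to decrease strictly with temperature, both for a bag and for a thin shell. A repulsive vacuum force therefore changes sign exactly once. The Casimir heat capacity and entropy are negative at every temperature. These statements follow from two new inequalities: for all times, the heat traces of the bag and of the shell lie below the singular parts of their small-time expansions.

## 1. Introduction

The vacuum force predicted by Casimir in 1948 [1] depends strongly on geometry. It is repulsive for a conducting sphere [2]. For a scalar field, the interior of a sphere was studied by Bender and Hays [3] in connection with the bag model. For a Dirichlet shell of radius $a$, Bender and Milton [4] obtained the repulsive force $\varepsilon_0/a^2$, with $\varepsilon_0=0.002817$.

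Matrasulov, Butanov, Rakhimov, Khanna and Santana [5] extended the calculation of [3] to finite temperature by thermofield dynamics. They found numerically that the force changes sign at high temperature, once or twice as a function of the radius. High-temperature expansions go back to [6, 7]. They lead to the standard renormalization, in which the terms of order $T^4$, $T^3$ and $T^2$ are removed from the free energy [8]. Teo [9] carried this out for spherical shells, deriving the high-temperature limit and plotting the free energy. Together with [4], that limit implies at least one sign change for the shell. Chen, Wang and Li [10] found numerically that the renormalized entropy of the bag is negative at high temperature. The low-temperature regime is discussed in [11].

These asymptotic and numerical results do not determine the number of sign changes. We settle this question by proving that the force is monotone on the whole temperature axis. The key step is an upper bound on the heat trace of the ball by its first three Weyl terms, valid for all times. Kac's inequality [12] gives the first term only. The refinements in [13, 14] hold for general classes of domains but do not contain the exact area and curvature terms together. We know of no earlier proof of the three-term bound or of its analogue for the shell.

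In section 2 the thermal functions are expressed through the heat trace. Section 3 represents the traces for the sphere as averages over a Brownian excursion. The bounds are derived in section 4, and their physical consequences in section 5. Section 6 contains concluding remarks. We set $\hbar=c=k_B=1$. All decimal constants in the proofs are rounded values of explicit elementary expressions.

## 2. Thermal functions and the heat trace

Let $Z(t)=\sum_j e^{-t\omega_j^2}$ be the Dirichlet heat trace of the ball of radius $a$ in $\mathbb R^3$. Let $\Theta(t)=\mathrm{Tr}(e^{t\Delta}-e^{t\Delta_{\rm ext}})$, where the exterior Dirichlet semigroup is extended by zero inside the ball. The bag is described by $Z$. The shell, taken relative to empty space, is described by $Z-\Theta$. Removing the terms that are singular at $t=0$ gives

$$
D_{\rm bag}=Z-\frac{a^3}{6\sqrt\pi\,t^{3/2}}+\frac{a^2}{4t}-\frac{a}{3\sqrt{\pi t}},\qquad D_{\rm shell}=Z-\Theta+\frac{a^2}{2t}. \tag{1}
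$$

As $t\to0$ these tend to $-1/48$ and $-1/24$, respectively [15, 9]. Both are $O(t^{-1/2})$ as $t\to\infty$.

In proper-time form, the thermal part of the free energy is

$$
F_T=-\int_0^\infty\frac{dt}{\sqrt{4\pi t^3}}\sum_{n\ge1}e^{-n^2/(4tT^2)}\,D(t). \tag{2}
$$

For $D=e^{-t\omega^2}$ this equals $T\ln(1-e^{-\omega/T})$. A term $t^{-k/2}$ produces a multiple of $T^{k+1}$, so (1) is exactly the prescription of [8, 9].

The force is $\mathcal F=-\partial(E_0+F_T)/\partial a$, where $E_0(a)$ is the vacuum energy. For the bag, $E_0$ depends on a renormalization scale, and any choice is allowed below. Since $aF_T$ depends only on $aT$, we have $-a\,\partial_aF_T=F_T-T\partial_TF_T=U_T$, the thermal energy. Hence

$$
\mathcal F(a,T)=\mathcal F(a,0)+\frac{U_T}{a},\qquad \frac{\partial\mathcal F}{\partial T}=\frac{C}{a}, \tag{3}
$$

where $C=-T\partial_T^2F_T$ is the heat capacity.

The heat capacity of one mode is

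$$
\left(\frac{\omega/2T}{\sinh(\omega/2T)}\right)^2=\prod_{n\ge1}\left(1+\frac{\omega^2}{4\pi^2n^2T^2}\right)^{-2}=\mathbb E\,e^{-\omega^2\Xi/T^2}.
$$

Here $\Xi=\sum_nG_n/(2\pi n)^2$, and the $G_n$ are independent with density $ye^{-y}$ on $y>0$ (see [16]). By uniqueness of Laplace transforms, applying $-T\partial_T^2$ to the kernel in (2) gives the density of $\Xi/T^2$. Thus

$$
C(T)=\mathbb E\,D(\Xi/T^2). \tag{4}
$$

It therefore suffices to prove that $D(t)<0$ for all $t$.

## 3. Heat traces for spherical boundaries

We put $a=1$ and define

$$
R=t^{-1/2},\qquad \mathcal Z(R)=2\sqrt\pi\,Z,\qquad \mathcal T(R)=2\sqrt\pi\,\Theta,\qquad p_\pm(R)=\frac{R^3}{3}\pm\frac{\sqrt\pi}{2}R^2+\frac{2R}{3}.
$$

The inequalities to be proved are $\mathcal Z<p_-$ and $\mathcal T-\mathcal Z>p_+-p_-=\sqrt\pi R^2$.

### The excursion

Let $X$ be $\sqrt2$ times the standard Brownian excursion on $[0,1]$, and let $\langle\cdot\rangle$ denote the average over $[0,1]$. Put

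$$
M=\langle X\rangle,\qquad z=X-M,\qquad V=\langle z^2\rangle,\qquad \mu=\langle z^3\rangle,\qquad \mu_-=\max(-\mu,0).
$$

The moments $m_k=\mathbb EM^k$ of the excursion area are known [17]:

$$
m_1=\frac{\sqrt\pi}{2},\qquad m_2=\frac56,\qquad m_3=\frac{15\sqrt\pi}{32},\qquad m_4=\frac{221}{252}.
$$

They give $\mathrm{Var}\,M<0.048$ and

$$
\kappa:=\mathbb E(M-m_1)^4=\frac{221}{252}+\frac{5\pi}{16}-\frac{3\pi^2}{16}<0.0082 .
$$

Vervaat's theorem [18] states that a Brownian bridge, shifted cyclically to start at its minimum, is an excursion. So $z$ is a cyclic shift of a bridge with its average removed. That centred bridge is a stationary Gaussian process on the circle, with covariance $B_2(u)=u^2-u+\frac16$. Its maximum has the law of $M$. The integrals of $B_2$, $B_2^2$ and $B_2^3$ over $[0,1]$ are $0$, $1/180$ and $1/3780$. Wick's rule then gives

$$
\mathbb EV=\frac16,\quad \mathbb EV^2=\frac7{180},\quad \mathbb E\mu=0,\quad \mathbb E\mu^2=\frac1{630},\quad \mathbb E\langle e^{2z/w}\rangle=e^{1/(3w^2)} \tag{5}
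$$

for any constant $w\neq0$. In particular, $\frac23\mathbb E\mu_-=\frac13\mathbb E|\mu|<0.0133$.

### The representation

We use Kac's formula in its excursion form [19]. Let $q\ge0$ be continuous, let $\nu>0$, and let $\varphi$ be the bounded positive solution of $\varphi''=(\nu^2+q)\varphi$ on $[0,\infty)$. Then

$$
-\frac{\varphi'(0)}{\varphi(0)}-\nu=\int_0^\infty\frac{d\sigma}{\sqrt\pi\,\sigma^2}\,e^{-\nu^2\sigma^2}\,\mathbb E\left[1-e^{-\sigma^2\langle q(\sigma X)\rangle}\right]. \tag{6}
$$

Write $Z=\sum_l(2l+1)Z_l$, $\Theta=\sum_l(2l+1)\Theta_l$ and $\nu=l+\frac12$. Integrating the radial Green's functions with Lommel's formulas gives

$$
2x^2\!\int_0^\infty\! e^{-x^2t}Z_l\,dt=\frac{xI_\nu'(x)}{I_\nu(x)}-\nu,\qquad 2x^2\!\int_0^\infty\! e^{-x^2t}\Theta_l\,dt=-\frac{xK_\nu'(x)}{K_\nu(x)}-\nu .
$$

The right sides are given by (6) with $q(y)=x^2e^{-2y}$ and $q(y)=x^2e^{2y}$. The corresponding solutions are $I_\nu(xe^{-y})$ and $K_\nu(xe^{y})$. We insert $1-e^{-x^2s}=x^2\int_0^se^{-x^2t}dt$, invert the Laplace transform and sum over $l$. This yields

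$$
\left.\begin{matrix}\mathcal Z(R)\\ \mathcal T(R)\end{matrix}\right\}=\int_0^\infty\frac{d\sigma}{\sigma^2}\sum_l(2l+1)e^{-\nu^2\sigma^2}\;\mathbb P\left(\sigma^2\langle e^{\mp2\sigma X}\rangle>R^{-2}\right). \tag{7}
$$

We also need the hard-sphere phase-shift formula [20]:

$$
\Theta_l(t)=\frac1\pi\int_0^\infty\frac{e^{-tk^2}\,dk}{|kh_l^{(1)}(k)|^2}. \tag{8}
$$

The denominator is $1$ for $l=0$ and $1+k^{-2}$ for $l=1$. In general it is a polynomial in $k^{-2}$ with positive coefficients and highest term $((2l-1)!!)^2k^{-2l}$.

### Two lemmas

**Lemma 1.** *The function $f(w)=\sum_l(2l+1)\int_{1/w}^\infty\sigma^{-2}e^{-\nu^2\sigma^2}d\sigma$ satisfies, for all $w>0$,*

$$
-\frac1{30w}\le f(w)-\frac{w^3}{3}-\frac{w}{12}\le\frac1{500w}. \tag{9}
$$

*Proof.* We have $f=\sum_lg(l+\frac12)$, where $g(\nu)=2w^2(ue^{-u^2}-\sqrt\pi\,u^2\,\mathrm{erfc}\,u)$ and $u=\nu/w$. This function satisfies

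$$
\int_0^\infty g\,d\nu=\frac{w^3}3,\qquad g'(0)=2w,\qquad g'''=\frac{12-8u^2}{w}\,e^{-u^2}.
$$

The midpoint Euler–Maclaurin formula reads

$$
f=\int_0^\infty g\,d\nu+\frac{g'(0)}{24}+\frac1{24}\int_0^\infty b\,g''''\,d\nu .
$$

Here $b(\nu)=B_4(\frac12)-B_4(\{\nu+\frac12\})$ lies in $[0,\frac1{16}]$, with $B_4$ the Bernoulli polynomial and $\{\cdot\}$ the fractional part. The function $g'''$ decreases from $12/w$ to $-8e^{-5/2}/w>-0.66/w$ and then increases to $0$. So the last term lies between $-12.66/(384w)$ and $0.66/(384w)$. ∎

**Lemma 2.** *For real $L$ and $\ell$, put $\rho=e^{-L}$, $m=L-\ell$ and $A=e^{-L}-1+L$. Then*

$$
\frac13-\frac{\rho^3}{3}-\rho^2m-\frac{\rho m^2}{2}=\rho\left[\ell-\frac{\ell^2}{2}+A\ell-\frac{A^2}{6}+\frac{J(L)}{6}\right], \tag{10}
$$

*where $J(L)\ge0$ for $L\ge0$ and $J(L)\le0$ for $L\le0$.*

*Proof.* Expanding both sides gives (10) with

$$
J=2e^L-e^{-2L}-(4L+2)e^{-L}-2L^2-2L+1 .
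$$

We have $J(0)=J'(0)=J''(0)=0$. Moreover $J'''=e^{-L}(2e^{2L}+8e^{-L}+4L-10)\ge0$, because $e^y\ge1+y$. ∎

Finally, for $u>0$ and real $y$, elementary calculus gives

$$
(y-u)_+\le\frac{27y^4}{256u^3},\qquad (y-u)_+^3\le\frac{27y^4}{256u}. \tag{11}
$$

## 4. Calculation of the bounds

### 4.1 The interior, $R\ge4.8$

For each excursion, let $w$ be the larger of $R/2$ and the supremum of those $w'>0$ with $w'^2<R^2\langle e^{-2X/w'}\rangle$. If there are none, take $w=R/2$. Since $X\ge0$, we have $R/2\le w\le R$. By (7), $\mathcal Z\le\mathbb Ef(w)$.

Define

$$
\Phi(w)=\langle e^{-2z/w}\rangle\ge1,\qquad \ell=\tfrac12\ln\Phi(w),\qquad M_1=w\ln(R/w)+w\ell .
$$

By continuity, $w^2\ge R^2e^{-2M/w}\Phi(w)$, with equality if $w>R/2$. Thus either $M_1=M$, or $M>M_1\ge c:=\frac R2\ln2$.

Apply Lemma 2 with $L=\ln(w/R)\le0$, so that $m=-M_1/w$. Since $A\ell-A^2/6\le\frac32\ell^2$, the bracket in (10) is at most $\ell+\ell^2\le(\Phi-1)/2$. We also have $w\ln(R/w)\le R-w$. Therefore

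$$
\begin{aligned}
\frac{w^3}{3}&\le\frac{R^3}{3}-R^2M_1+\frac{RM_1^2}{2}+\frac{Rw^2}{2}(\Phi-1),\\
w&\le R-M_1+\frac w2(\Phi-1).
\end{aligned} \tag{12}
$$

Three errors must be estimated. Put $\delta=4/(3R^2)<0.058$.

**(i)** Write

$$
\frac{Rw^2}{2}(\Phi-1)=RV-\frac{2R}{3w}\mu+Rw^2\langle r(-z/w)\rangle,
$$

where

$$
r(y)=\tfrac12\left(e^{2y}-1-2y-2y^2-\tfrac43y^3\right)=2y^2\int_0^1(1-u)(e^{2uy}-1-2uy)\,du .
$$

Since $1\le R/w\le2$, the middle term is at most $-\frac23\mu+\frac23\mu_-$. The integral form of $r$ shows that the last term decreases in $w$, so it is bounded by its value at $w=R/2$. Using (5),

$$
\mathbb E\,\frac{Rw^2}{2}(\Phi-1)\le\frac R6+0.0133+\frac{R^3}{8}(e^\delta-1-\delta)\le\frac R6+0.0133+\frac{1.02}{9R}.
$$

**(ii)** By convexity of the exponential, $w(\Phi(w)-1)$ decreases in $w$. Hence

$$
\frac1{12}\,\mathbb E\,\frac w2(\Phi-1)\le\frac{R}{48}(e^\delta-1)\le\frac{1.03}{36R}.
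$$

In addition, $1/(500w)\le0.004/R$.

**(iii)** Let $Q(M)=-R^2M+\frac12RM^2-\frac1{12}M$. The alternative above gives

$$
Q(M_1)-Q(M)=(M-M_1)\left[R^2+\tfrac1{12}-\tfrac R2(M+M_1)\right]\le(M-c)_+\left(R^2+\tfrac1{12}-Rc\right).
$$

Apply (11) with $y=M-m_1$ and $u=c-m_1$. The mean of the right side is at most

$$
\frac{27\kappa}{256}\cdot\frac{0.6535R^2+1/12}{(0.3465R-0.8863)^3}.
$$

This decreases in $R$ and is less than $0.028$ at $R=4.8$.

The remaining terms in (9) and (12) have mean

$$
\frac{R^3}3-m_1R^2+R\left(\frac{m_2}2+\frac16+\frac1{12}\right)-\frac{m_1}{12}=p_--\frac{\sqrt\pi}{24}.
$$

Collecting the errors, we obtain

$$
p_--\mathcal Z\ge\frac{\sqrt\pi}{24}-0.0133-\frac{0.146}{R}-0.028>0.002\qquad(R\ge4.8). \tag{13}
$$

### 4.2 The interior, $R\le4.8$

Here we use the Feynman–Kac formula directly. (Path integrals were used to bound hard-sphere heat kernels in [21].) The formula reads

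$$
\mathcal Z=\frac1{4\pi}\,\mathbb E\,\mathrm{Vol}\{\mathbf x:\ |\mathbf x+\boldsymbol\gamma(s)|<R\text{ for all }s\}, \tag{14}
$$

where $\boldsymbol\gamma$ is $\sqrt2$ times a standard three-dimensional bridge on $[0,1]$. A translation does not change the volume, so we may remove the average of $\boldsymbol\gamma$.

Write $\mathbf x=s_0\mathbf n$ with $s_0>0$ and $|\mathbf n|=1$. We test only the point of the loop at which $\boldsymbol\gamma\cdot\mathbf n$ is largest, a device familiar from the study of Brownian convex hulls [22]. That maximum has the law of $M$. The transverse components are stationary and independent of $\boldsymbol\gamma\cdot\mathbf n$. Their squared length $\beta$ at the chosen point is therefore exponential with mean $1/3$, and independent of $M$.

The test gives $s_0+M<\sqrt{R^2-\beta}\le R-\beta/(2R)$. Put $Y=M+\beta/(2R)$. Then

$$
\mathcal Z\le\tfrac13\mathbb E(R-Y)_+^3=\tfrac13\mathbb E(R-Y)^3+\tfrac13\mathbb E(Y-R)_+^3 .
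$$

The moments of $M$ and $\beta$ give

$$
\tfrac13\mathbb E(R-Y)^3=p_-+\frac{\sqrt\pi}{96}-\frac1{12R}-\frac{\sqrt\pi}{36R^2}-\frac1{108R^3}.
$$

Let $1.2\le R\le4.8$ and $\eta=1/(6R)$. Then $\mathbb EY=m_1+\eta<1.03$, and

$$
\mathbb E(Y-\mathbb EY)^4=\kappa+6\eta^2\,\mathrm{Var}\,M+9\eta^4<0.0172 .
$$

By (11),

$$
\tfrac13\mathbb E(Y-R)_+^3\le\frac{0.00061}{R-1.03}\le\frac{0.0052}{R^2}.
$$

The last step holds because the convex function $R^2/(R-1.03)$ is below $8.5$ at both endpoints. Thus

$$
p_--\mathcal Z\ge\frac1{12R}+\frac{0.044}{R^2}-0.0185>0\qquad(1.2\le R\le4.8). \tag{15}
$$

The middle expression decreases in $R$ and exceeds $0.0007$ at $R=4.8$.

At $R=1.2$, (15) gives $\mathcal Z<0.0184$. Since the ball is convex, (14) shows that $\mathcal Z/R^3$ is nondecreasing. Hence

$$
\mathcal Z\le0.0107R^3<p_-\qquad(0<R\le1.2). \tag{16}
$$

The second inequality holds because $0.3226R^2-0.8863R+0.6666$ has negative discriminant.

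### 4.3 The exterior

Now let $w>R$ be the unique solution of $w^2=R^2\langle e^{2X/w}\rangle$. By (7), $\mathcal T=\mathbb Ef(w)$. Put

$$
m=\frac Mw,\qquad v=\left(\frac V{w^2}-\frac{2\mu_-}{3w^3}\right)_+,\qquad \ell=\tfrac12\ln(1+2v),\qquad L=m+\ell .
$$

Jensen's inequality and $e^y\ge1+y+y^2/2+y^3/6$ give $\langle e^{2z/w}\rangle\ge1+2v$. Hence $R/w\le\rho=e^{-L}\le e^{-m}$.

The expression $\frac13-\frac13\rho^3-\rho^2m-\rho(\frac12m^2+v)$ decreases in $\rho>0$. By Lemma 2, its value at $R/w$ is therefore at least

$$
-\rho\left[\frac{A(A-6\ell)}{6}+v-\ell+\frac{\ell^2}{2}\right].
$$

We have $0\le A\le\frac12m^2+\ell$. So $A(A-6\ell)$ is either nonpositive or at most $(\frac12m^2+\ell)(\frac12m^2-5\ell)\le\frac14m^4$. Also $v-v^2\le\ell\le v$, so that $v-\ell+\frac12\ell^2\le\frac32v^2$. Using $me^{-m}\le1/e$ and multiplying by $w^3$, we find

$$
\frac{w^3}{3}\ge\frac{R^3}{3}+R^2M+R\left(\frac{M^2}{2}+V\right)-\frac23\mu_--\frac{M^3}{24e}-\frac{3V^2}{2R}.
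$$

Next, $M\le w\ln(w/R)\le(w^2-R^2)/(2R)$. This gives $w\ge\sqrt{R^2+2RM}\ge R+M-M^2/(2R)$. We insert both bounds into (9), use $1/w<1/R$, and take means. For every $R>0$,

$$
\begin{aligned}
\mathcal T-p_+&\ge\frac{\sqrt\pi}{24}-0.0133-\frac{m_3}{24e}-\frac1R\left(\frac7{120}+\frac5{144}+\frac1{30}\right)\\
&\ge0.0478-\frac{0.1264}{R}.
\end{aligned} \tag{17}
$$

For small $R$ we instead keep only $l=0$ and $l=1$ in (8). Jensen's inequality for $1/(1+k^2)$, with weight $k^2e^{-tk^2}$, gives

$$
\mathcal T\ge R+\frac{3R^3}{2+3R^2}. \tag{18}
$$

### 4.4 The shell

Put $\Gamma=\mathcal T-\mathcal Z-\sqrt\pi R^2=(\mathcal T-p_+)+(p_--\mathcal Z)$. We show that $\Gamma>0$ in four ranges.

- For $R\ge4.8$, both brackets are positive by (13) and (17).

- For $1.2\le R\le4.8$, (15) and (17) give $\Gamma\ge0.0293-0.0431/R+0.044/R^2$. This quadratic in $1/R$ has negative discriminant.

- On $[0.85,1.2]$ the polynomial $p_-$ decreases, with $p_-(1)>0.1137$ and $p_-(1.2)>0.0998$. By (16) and (17),

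$$
\begin{aligned}
\Gamma&\ge0.0998-0.0185+0.0478-0.1264>0&&\text{on }[1,1.2],\\
\Gamma&\ge0.1137-0.0107+0.0478-0.1488>0&&\text{on }[0.85,1].
\end{aligned}
$$

- For $R\le0.85$, (16) and (18) give

$$
\frac\Gamma R\ge1+\frac{3R^2}{2+3R^2}-\sqrt\pi R-0.0107R^2 .
$$

The right side decreases, since $12R/(2+3R^2)^2<1$. It exceeds $0.005$ at $R=0.85$.

## 5. Results

Restoring the radius, we have proved the following.

**Theorem 1.** *For all $a>0$ and $t>0$,*

$$
Z(t)<\frac{a^3}{6\sqrt\pi\,t^{3/2}}-\frac{a^2}{4t}+\frac{a}{3\sqrt{\pi t}},\qquad Z(t)-\Theta(t)<-\frac{a^2}{2t}.
$$

Every coefficient on the right is the exact asymptotic one.

**Theorem 2.** *For the Dirichlet bag and the Dirichlet shell, renormalized as in (1), the heat capacity and the entropy are strictly negative for all $T>0$. The force satisfies $\partial\mathcal F/\partial T<0$ and tends to $-\infty$. If the vacuum force is repulsive, there is exactly one critical temperature $T_c$. The force is repulsive below $T_c$ and attractive above it. Otherwise the force is attractive for all $T>0$.*

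*Proof.* Theorem 1 says that $D<0$. Then (4) gives $C<0$, and (3) gives $\partial_T\mathcal F<0$. Each exponential in (2) increases with $T$, so $S=-\partial_TF_T<0$. Since $D$ is bounded, dominated convergence in (4) gives $C\to-1/48$ for the bag and $C\to-1/24$ for the shell. Hence $\mathcal F\to-\infty$. ∎

The quantities $C$ and $S$ are differences from the subtracted bulk and surface terms. Their sign does not indicate an instability.

### The critical temperature of the shell

For the shell, $a^2\mathcal F=\varepsilon_0-u(x)$, where $x=aT$ and $u=-aU_T$. By Theorem 2, $u$ increases strictly from $0$ to $\infty$. With $n(k)=(e^{k/x}-1)^{-1}$ and the frequencies $\omega_j$ of the unit ball, (8) gives

$$
u=\frac1\pi\sum_l(2l+1)\int_0^\infty\frac{k\,n(k)\,dk}{|kh_l^{(1)}(k)|^2}-2\zeta(3)x^3-\sum_j\omega_jn(\omega_j).
$$

Let $x\le0.1$. The terms are bounded as follows.

- The $l=0$ term equals $\pi x^2/6$.
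- The $l=1$ term is at most $\pi^3x^4/5$. By Jensen's inequality it is at least this value divided by $1+40\pi^2x^2/21$.
- The $l$-th term is at most $(2l+1)(2l+1)!\,\zeta(2l+2)\,x^{2l+2}/[\pi((2l-1)!!)^2]$. This bound is below $21.6x^6$ for $l=2$, and successive ratios are below $2.4x^2$. So the terms with $l\ge2$ sum to less than $23x^6$.
- Since $\omega_j\ge\pi$, the last sum is at most $e^{-\pi/(2x)}$ times its value at $2x$. By Kac's inequality and (4), that value is below the blackbody energy $\frac{2\pi^3}{45}(2x)^4$. The sum is thus below $10^{-9}$.

It follows that $u(0.088)<0.00281$ and $u(0.090)>0.00284$. We now use the published value $\varepsilon_0=0.002817$ [4]; any value between these two bounds would do. The unique zero of the force satisfies

$$
0.088<aT_c<0.090 . \tag{19}
$$

At fixed temperature, the same zero is the unique minimum of the renormalized free energy as a function of the radius.

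### Subtraction of free space only

In [3, 5] only the free-space Green's function is subtracted. Monotonicity is then much simpler, and it holds for any smooth bounded domain $\Omega$, with $a$ the scale of dilations.

For a cavity, $D=Z-|\Omega|(4\pi t)^{-3/2}$ is negative by Kac's inequality [12]. For a shell, $D=Z-\Theta$ is negative because inserting a Dirichlet wall lowers the heat kernel. In both cases $D\to-\infty$ as $t\to0$. Equations (3) and (4) again show that the force decreases strictly to $-\infty$. For the spherical shell, the bounds above with the term $2\zeta(3)x^3$ omitted give $0.071<aT_c<0.072$.

If $E_0\propto1/a$, as in [5], then $a^2\mathcal F$ is a decreasing function of $aT$ alone. The force therefore has at most one zero as a function of the radius. The two zeros reported in [5] were computed with an additional small compactification parameter $\alpha_r$. They cannot both occur in the theory with $\alpha_r=0$.

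Theorem 2, in contrast, does not hold for every shape. For a general smooth cavity with all three singular terms removed, [23] gives

$$
D(0^+)=\frac1{384\pi}\int_{\partial\Omega}(3H^2-5G)\,dS,
$$

where $H$ is the average of the principal curvatures and $G$ is their product. This is positive for every torus. By (3) and (4), the renormalized force on a torus increases with $T$ at high temperature.

## 6. Conclusions

We have determined the sign of the Casimir force on a Dirichlet sphere at all temperatures. For both the bag and the shell, heating always lowers the renormalized force, so a repulsive vacuum force is reversed exactly once. This turns the numerical observation of [5] into a theorem. It also extends the high-temperature signs found in [9, 10] to every $T>0$. Theorems 1 and 2 use no numerical input. The published value of $\varepsilon_0$ is needed only for the sign of the vacuum force on the shell and for the location of $T_c$.

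A mass $m_0$ multiplies the heat traces by $e^{-m_0^2t}$. If the subtracted terms carry the same factor, Theorem 1 also gives negative heat capacity and entropy for a massive field. We have not treated Neumann conditions or the fermionic bag, for which (7) would have to be modified.
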